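\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,graphicx,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\gt}{\gamma_t}
\newcommand{\gw}{\gamma_{wk}}
\newcommand{\gc}{\gamma_{\{k\}}}
\newcommand{\go}{\gamma_{t\{k\}}}
\newcommand{\gk}{\gamma_{k}}
\newcommand{\gx}{\gamma_{\times k}}
\newcommand{\gtx}{\gamma_{t\times k}}
\newcommand{\rw}{\widetilde\gamma_{wk}}
\newcommand{\rk}{\widetilde\gamma_{k}}
\newcommand{\rx}{\widetilde\gamma_{\times k}}
\newcommand{\rtx}{\widetilde\gamma_{t\times k}}
\newcommand{\gR}{\gamma_{Rk}}
\newcommand{\F}[1]{\mathsf{#1}}
\newcommand{\ba}[1]{\circ\,\mathsf{#1}}
\newcommand{\di}[1]{\bullet\,\mathsf{#1}}
\newcommand{\tr}[2]{#1\,\mathsf{#2}}

\title{Domination parameters with number $k$:\\ sharp interrelations and approximation thresholds}
\author{Claude}
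\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonomo, Bre\v sar, Grippo, Milani\v c and Safe found sharp bounds between thirteen domination parameters built around the number $2$. We extend their theorem from $2$ to every integer $k\ge3$. For $155$ of the $156$ ordered pairs of parameters, we either give an upper bound that is attained for arbitrarily large values, or prove that no bound exists. The remaining pair asks for the least $\lambda_k$ such that the total $\{k\}$-domination number is at most $\lambda_k$ times the $k$-tuple domination number. We prove that $\lambda_3=5/3$, $\lambda_4=3/2$, $\lambda_5=10/7$ and $\lambda_k=1+(1+o(1))\frac{\ln k}{k}$. The exact value for $k\ge6$ stays open; a conjecture of Thomass\'e and Yeo would give $\lambda_6=15/11$. We also determine approximation thresholds, which turn out to be $\frac1k\ln n$, $\ln n$ or $n^{1-o(1)}$ depending on the parameter. For $k=2$ this answers the three questions left by Bonomo et al.
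\end{abstract}

\section{Introduction}

\subsection{Prologue}

Many variants of domination require a vertex to be served several times, and inequalities between them have mostly been found one pair at a time. Bonomo et al.~\cite{BBGMS} treated the case of two services systematically. They selected thirteen parameters and determined, for every ordered pair, the sharp bound on the first in terms of the second. Here we do the same for $k$ services.

Some individual comparisons were known for all $k$. Fink and Jacobson~\cite{FJ} proved that $\gk\ge\gamma+k-2$ when the maximum degree is at least $k$. Hartnell and Rall~\cite{HR} bounded the $k$-rainbow domination number of an $n$-vertex graph between $\min\{n,\gamma+k-2\}$ and $k\gamma$. Cabrera Mart\'inez~\cite{CM1} solved a problem of Hansberg and Volkmann by proving $\gx\le k\gk-(k-1)^2$, which extends one entry of the table in~\cite{BBGMS}; further relations involving $\gx$ appear in~\cite{CM2}. We claim no priority for these entries, for their close relatives in Proposition~\ref{p:fill}, or for the entries that follow at once from the definitions. Our contribution is the full table with its extremal graphs, and in particular the bounds on $\gt$, $\gc$ and $\go$.

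\subsection{Classification of parameters}

We keep the classification of~\cite{BBGMS}. Weights come from $\{0,\dots,k\}$ or from $\{0,1\}$. A total of $k$ is demanded around the vertices of weight zero (outer), in every closed neighborhood (closed), or in every open neighborhood (open). This yields six parameters.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & $\{0,\dots,k\}$ & $\{0,1\}$\\ \hline\hline
outer & weak $k$-domination, $\gw$ & $k$-domination, $\gk$\\ \hline
closed & $\{k\}$-domination, $\gc$ & $k$-tuple domination, $\gx$\\ \hline
open & total $\{k\}$-domination, $\go$ & total $k$-tuple domination, $\gtx$\\ \hline
\end{tabular}
\end{center}
Each has a rainbow version, marked by a tilde, in which weights become sets of colors and all $k$ colors are demanded. The rainbow versions of $\gc$ and $\go$ equal $k\gamma$ and $k\gt$, so we omit them. The other four, together with $\gamma$, $\gt$ and a Roman parameter $\gR$, complete the list of thirteen.

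Three things change when $k\ge3$. The bounds on $\gt$ in terms of $\gc$ and $\gx$ improve by one on what the case $k=2$ suggests. The parameter $\rx$ is no longer bounded by any function of $\rk$. Finally, the comparison of $\go$ with $\gx$ becomes tied to the extremal problem for total domination in graphs of given minimum degree.

\subsection{Algorithmic complexity}

For $k=2$, the paper~\cite{BBGMS} asks whether its inapproximability factors $(\frac12-\epsilon)\ln n$ can be raised to $(1-\epsilon)\ln n$, whether its approximation ratios can be lowered, and how well $\rk$ and $\rx$ can be approximated. We answer these questions for every fixed $k\ge2$, assuming ${\sf P}\ne{\sf NP}$. The threshold is $\frac1k\ln n$ for $\gw,\gc,\go$, and it is $\ln n$ for $\rw,\gR$. The parameters $\rk$ and $\rx$ cannot be approximated within $n^{1-\epsilon}$. For $k=2$, the last statement covers the disjoint domination number.

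\subsection{Organization of the paper}

Section~\ref{s:def} contains the definitions and Section~\ref{s:main} the main theorem. The upper bounds are proved in Section~\ref{s:upper}. Sharpness, the constant $\lambda_k$ and unboundedness are treated in Section~\ref{s:sharp}, and approximation in Section~\ref{s:alg}.

\section{Definitions and preliminaries}\label{s:def}

Graphs $G=(V,E)$ are finite, simple and nonempty, with $n=|V|$, maximum degree $\Delta$ and minimum degree $\delta$. Open and closed neighborhoods are written $N(v)$ and $N[v]$, and $[k]=\{1,\dots,k\}$. For $W\subseteq V$, the \emph{weight} $f(W)$ is $\sum_{v\in W}f(v)$ if $f$ takes integer values, and $\sum_{v\in W}|f(v)|$ if $f$ takes subsets of $[k]$ as values. In the second case we put $f_\cup(W)=\bigcup_{v\in W}f(v)$.

Each parameter in Table~\ref{t:def} is the least weight $f(V)$ of a function satisfying the stated condition. Such a function is called \emph{feasible}, and the parameter is infinite if there is none. We identify $\{0,1\}$-valued functions with vertex sets.

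\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|c|l|l|}\hline
No. & Parameter & Values of $f$ & Condition on each vertex $v$\\ \hline\hline
1 & $\gamma$ & $0,1$ & $f(N[v])\ge1$\\
2 & $\gt$ & $0,1$ & $f(N(v))\ge1$\\
3 & $\gw$ & $0,\dots,k$ & $f(N(v))\ge k$ if $f(v)=0$\\
4 & $\gc$ & $0,\dots,k$ & $f(N[v])\ge k$\\
5 & $\go$ & $0,\dots,k$ & $f(N(v))\ge k$\\
6 & $\gk$ & $0,1$ & $f(N(v))\ge k$ if $f(v)=0$\\
7 & $\gx$ & $0,1$ & $f(N[v])\ge k$\\
8 & $\gtx$ & $0,1$ & $f(N(v))\ge k$\\
9 & $\rw$ & subsets of $[k]$ & $f_\cup(N(v))=[k]$ if $f(v)=\emptyset$\\
10 & $\rk$ & $\emptyset,\{1\},\dots,\{k\}$ & $f_\cup(N(v))=[k]$ if $f(v)=\emptyset$\\
11 & $\rx$ & $\emptyset,\{1\},\dots,\{k\}$ & $f_\cup(N[v])=[k]$\\
12 & $\rtx$ & $\emptyset,\{1\},\dots,\{k\}$ & $f_\cup(N(v))=[k]$\\
13 & $\gR$ & $0,1,k$ & some neighbor has weight $k$ if $f(v)=0$\\ \hline
\end{tabular}
\caption{The thirteen parameters.}\label{t:def}
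\end{table}

The parameter $\rw$ is the $k$-rainbow domination number of~\cite{BHR}. The parameters $\rx$ and $\rtx$ are the least total sizes of $k$ disjoint dominating sets and of $k$ disjoint total dominating sets. Roman domination has several extensions in the literature; $\gR$ is obtained by replacing the weight $2$ by $k$. In parameters 3--5 we may allow values above $k$, since lowering them to $k$ preserves feasibility.

We often view an integer function $f$ as a set of $f(V)$ \emph{units}, of which $f(v)$ are located at $v$. A vertex \emph{sees} the units located at its neighbors. A \emph{zero vertex} is a vertex with $f(v)=0$. For a set $X$ of units, $V(X)$ denotes the set of their locations.

\begin{lem}\label{l:zero}
If $\Delta\ge k-1$, then some minimum feasible function for $\gw$ has a zero vertex, and some minimum feasible function for $\gR$ takes the value $k$.
\end{lem}
\begin{proof}
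A feasible function without the stated property is positive everywhere, so it has weight at least $n$. Replace it by the function that gives $k$ to a vertex of maximum degree, $0$ to $k-1$ of its neighbors, and $1$ to the rest. This function has weight $n$ and is feasible for both parameters.
\end{proof}

Let $\theta_d$ be the supremum of $\gt(G)/|V(G)|$ over graphs with $\delta\ge d$. We use the following known bounds.

\begin{thm}\label{t:theta}
We have $\theta_2\le 2/3$ \textup{\cite{CDH}}, $\theta_3\le1/2$ \textup{\cite{Arch}}, $\theta_4\le3/7$ \textup{\cite{TY}}, and $\theta_d\le(1+\ln d)/d$ for all $d\ge2$ \textup{(see~\cite{HY})}.
\end{thm}

Thomass\'e and Yeo~\cite{TY} conjectured that $\theta_5\le4/11$.

\section{Comparison of parameters}\label{s:main}

We begin with the basic inequalities.

\begin{prp}\label{p:basic}
Let $k\ge2$. The following hold in every graph, except that the upper bounds on $\gt$ by $\rw$ and $2\gamma$ require $\delta\ge1$:
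\begin{gather*}
\gamma\le\gw\le\gc\le\go\le\gtx\le\rtx,\qquad \gw\le\rw\le\rk\le\rx\le\rtx,\\
\gw\le\gk\le\gx\le\gtx,\qquad \gc\le\gx\le\rx,\qquad \gk\le\rk,\\
\rw\le\gR\le k\gamma\le\rx,\qquad \gc\le k\gamma,\qquad \go\le k\gt\le\rtx,\\
\gamma\le\gt\le2\gamma,\qquad \gt\le\rw.
\end{gather*}
\end{prp}
\begin{proof}
In the first two lines, a function feasible for the larger parameter is feasible for the smaller one. Where necessary, we first replace each label by its size or pass to the support.

For the third line, replacing the values $0,1,k$ by $\emptyset,\{1\},[k]$ gives $\rw\le\gR$. Putting weight $k$ on a dominating or total dominating set gives the upper bounds $k\gamma$ and $k\gt$. Taking a smallest color class gives $k\gamma\le\rx$ and $k\gt\le\rtx$.

The inequalities $\gamma\le\gt\le2\gamma$ are standard. Furuya~\cite{Fu} proved $\gt\le\rw$ for $k=2$, and merging the colors $2,\dots,k$ reduces the general case to that one.
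\end{proof}

Let $\lambda_k$ be the supremum of $\go(G)/\gx(G)$ over graphs with $\delta\ge k-1$. \emph{Throughout Sections~\ref{s:main}--\ref{s:sharp} we write}
\[
y=x-k+1,\qquad\text{so that}\qquad ky+k-1=kx-(k-1)^2 .
\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\setlength{\arraycolsep}{3pt}
\resizebox{\textwidth}{!}{$
\begin{array}{|rc||c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
 & & 1&2&3&4&5&6&7&8&9&10&11&12&13\\
 & & \gamma&\gt&\gw&\gc&\go&\gk&\gx&\gtx&\rw&\rk&\rx&\rtx&\gR\\ \hline\hline
1&\gamma& = & x & (y+1)^* & y & y & (y+1)^* & y & y & (y+1)^* & (y+1)^* & \frac xk & \frac xk & y^*\\ \hline
2&\gt& 2x & = & (y+\lceil\frac xk\rceil)^* & y^\dagger & y & (y+\lceil\frac xk\rceil)^* & y^\dagger & y & x & x & \frac{2x}k & \frac xk & x\\ \hline
3&\gw& kx & kx & = & x&x&x&x&x&x&x&x&x&x\\ \hline
4&\gc& kx & kx & (ky+k-1)^* & = & x & (ky+k-1)^* & x & x & (ky+k-1)^* & (ky+k-1)^* & x & x & (ky)^*\\ \hline
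5&\go& 2kx & kx & kx & 2x & = & kx & \lambda_kx & x & kx & kx & \frac{k+2}kx & x & kx\\ \hline
6&\gk& \infty&\infty&\infty&\infty&\infty& = & x & x &\infty& x&x&x&\infty\\ \hline
7&\gx& \infty&\infty&\infty&\infty&\infty& ky+k-1 & = & x &\infty& ky+k-1 &x&x&\infty\\ \hline
8&\gtx& \infty&\infty&\infty&\infty&\infty& x+ky & x+y & = &\infty& x+ky & x+y & x&\infty\\ \hline
9&\rw& kx & kx & (ky)^* & ky & ky & (ky)^* & ky & ky & = & x&x&x&x\\ \hline
10&\rk& \infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty& = & x&x&\infty\\ \hline
11&\rx& \infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty& = &x&\infty\\ \hline
12&\rtx& \infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty&\infty& = &\infty\\ \hline
13&\gR& kx & kx & (ky+k-1)^* & ky & ky & (ky+k-1)^* & ky & ky & \frac{2k-1}kx & \frac{2k-1}kx & x & x & =\\ \hline
\end{array}$}
\caption{Upper bounds on the row parameter when the column parameter equals $x$, for $k\ge3$. Here $y=x-k+1$ and $y^\dagger=\max\{2,y\}$. Starred entries assume $\Delta\ge k-1$.}\label{t:main}
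\end{table}

\begin{thm}\label{t:mainthm}
Let $k\ge3$, and let $\rho$ and $\rho'$ be the parameters of row $r$ and column $c\ne r$ of Table~\ref{t:main}.
\begin{enumerate}
\item[(i)] If entry $(r,c)$ is a function $\varphi(x)$, then $\rho(G)\le\varphi(\rho'(G))$ for every graph $G$ on which both parameters are finite, with $\Delta\ge k-1$ if the entry is starred. For $(r,c)\ne(5,7)$, equality holds for such graphs with arbitrarily large $\rho'$.
\item[(ii)] If the entry is $\infty$, then no function of $\rho'$ bounds $\rho$ on the graphs where both are finite.
\item[(iii)] We have $\lambda_k\le1+\theta_{k-1}$ and $\lambda_k=1+(1+o(1))\frac{\ln k}k$ as $k\to\infty$. Moreover,
\[
\lambda_3=\tfrac53,\qquad\lambda_4=\tfrac32,\qquad\lambda_5=\tfrac{10}7,\qquad\lambda_6\ge\tfrac{15}{11},
\]
and these four ratios occur for arbitrarily large $\gx$.
\end{enumerate}
\end{thm}

Substituting $k=2$ and $\lambda_2=2$ returns the formulas of~\cite{BBGMS}, up to rounding, in all but three places. For $k=2$ the entries $(2,4)$, $(2,7)$ and $(11,10)$ are $x$, $x$ and $2x$. The condition $\Delta\ge k-1$ corresponds to the condition in~\cite{BBGMS} that the graph has an edge. It cannot be dropped from any starred entry, as $K_1$ or $K_2$ shows.

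Table~\ref{t:map} locates the proof of each entry. By Theorem~\ref{t:mainthm}, the relation ``is bounded by a function of'' divides the parameters into five linearly ordered classes, against four for $k=2$:
\[
\{\gamma,\gt,\gw,\gc,\go,\rw,\gR\}\prec\{\gk,\gx,\gtx\}\prec\{\rk\}\prec\{\rx\}\prec\{\rtx\}.
\]

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
$\begin{array}{|r||c|c|c|c|c|c|c|c|c|c|c|c|c|}\hline
 &1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline\hline
1& = &\ba A&\di F&\di M&\tr4M&\tr3F&\tr4M&\tr4M&\tr3F&\tr3F&\ba A&\ba A&\di S\\ \hline
2&\ba B& = &\di H&\di M&\di M&\tr3H&\tr4M&\tr5M&\ba B&\ba B&\di C&\ba A&\ba B\\ \hline
3&\ba A&\ba A& = &\ba A&\ba A&\ba A&\ba A&\ba A&\ba A&\ba A&\ba A&\ba A&\ba A\\ \hline
4&\ba A&\ba A&\di E& = &\ba A&\tr3E&\ba A&\ba A&\tr3E&\tr3E&\ba A&\ba A&\tr1S\\ \hline
5&\ba B&\ba A&\di B&\di B& = &\tr3B&\bullet&\ba A&\tr3B&\tr3B&\di C&\ba A&\tr3B\\ \hline
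6&U_1&U_1&U_1&U_1&U_1& = &\ba A&\ba A&U_1&\ba A&\ba A&\ba A&U_1\\ \hline
7&U_1&U_1&U_1&U_1&U_1&\di F& = &\ba A&U_1&\tr6F&\ba A&\ba A&U_1\\ \hline
8&U_1&U_1&U_1&U_1&U_1&\di F&\di J& = &U_1&\tr6F&\tr7J&\ba A&U_1\\ \hline
9&\ba A&\ba A&\di M&\tr1M&\tr1M&\tr3M&\tr1M&\tr1M& = &\ba A&\ba A&\ba A&\ba A\\ \hline
10&U_1&U_1&U_1&U_1&U_1&U_2&U_2&U_2&U_1& = &\ba A&\ba A&U_1\\ \hline
11&U_1&U_1&U_1&U_1&U_1&U_2&U_2&U_2&U_1&U_3& = &\ba A&U_1\\ \hline
12&U_1&U_1&U_1&U_1&U_1&U_2&U_2&U_2&U_1&U_4&U_4& = &U_1\\ \hline
13&\ba A&\ba A&\di H&\tr1M&\tr1M&\tr3H&\tr1M&\tr1M&\di D&\tr9D&\ba A&\ba A& = \\ \hline
\end{array}$
\caption{Guide to the proofs. The first symbol gives the source of the bound: $\circ$ for Proposition~\ref{p:basic}, $\bullet$ for a direct proof in Section~\ref{s:direct}, and a number $j$ for the composition of entries $(r,j)$ and $(j,c)$. The letter names the extremal family. The families $U_i$ prove unboundedness.}\label{t:map}
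\end{table}

\section{Proofs of upper bounds in Table~\ref{t:main}}\label{s:upper}

\subsection{Upper bounds following from the basic inequalities}

The entries marked $\circ$ are obtained by chaining inequalities of Proposition~\ref{p:basic}. For the entries marked with a number, the intermediate parameter is finite whenever the column parameter is, and the bounds being composed are nondecreasing. It therefore remains to prove the entries marked $\bullet$.

\subsection{Other upper bounds}\label{s:direct}

In each proposition, $x$ is the value of the column parameter.

\subsubsection*{Bounds (1,3), (4,3), (9,3) and (13,3)}

\begin{prp}
If $\Delta\ge k-1$ and $x=\gw$, then $\gamma\le y+1$, $\gc\le ky+k-1$, $\rw\le ky$ and $\gR\le ky+k-1$.
\end{prp}
\begin{proof}
Let $X$ be the set of units of a minimum function with a zero vertex $z$ (Lemma~\ref{l:zero}). Fix a set $P$ of $k$ units seen by $z$, and a subset $Q\subset P$ of size $k-1$. Every zero vertex sees a unit of $X\setminus Q$. It also sees either a unit of $X\setminus P$ or all of $P$.

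The set $V(X\setminus Q)\cup\{z\}$ is dominating and has at most $y+1$ vertices.

For $\gc$, keep the units of $P$, replace each other unit by $k$ units, and put $k-1$ units on $z$. Zero vertices now see at least $k$ units. Each vertex of $V(X\setminus P)$ carries at least $k$ units, and each vertex of $V(P)$ carries a unit and sees the $k-1$ units on $z$. The weight is $k+k(x-k)+k-1=ky+k-1$.

For $\rw$, give the units of $P$ one color each, all distinct, and give every other unit all $k$ colors. Label each vertex by the union of the colors of its units. This is feasible and has weight at most $k+k(x-k)=ky$.

For $\gR$, put $k$ on the vertices of $V(X\setminus Q)$ and $1$ on the remaining vertices of $V(Q)$.
\end{proof}

\subsubsection*{Bound (2,3)}

\begin{prp}
If $\delta\ge1$, $\Delta\ge k-1$ and $x=\gw$, then $\gt\le y+\lceil x/k\rceil$.
\end{prp}
\begin{proof}
Take a minimum function with a zero vertex. Choose a maximal family of disjoint $k$-sets of units $P_1,\dots,P_m$ such that all of $P_i$ is seen by some zero vertex $z_i$. Then $m\ge1$. Put $P=\bigcup_i P_i$, and let $R$ be the set of the other $x-km$ units.

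Let $z$ be a zero vertex that sees the largest number $j$ of units of $R$. Maximality of the family gives $j\le k-1$. Fix $Q\subseteq P$ with $|Q|=k-1-j$. Let $T$ consist of
\begin{itemize}
\item the vertices $z_1,\dots,z_m$, and also $z$ if $R\neq\emptyset$;
\item the vertices of $V(P\setminus Q)$;
\item for each unit of $R$ not seen by $z$, one neighbor of its location.
\end{itemize}
Every vertex carrying a unit has a neighbor of the first or third kind. A zero vertex sees at most $j+(k-1-j)=k-1$ units of $R\cup Q$, so it has a neighbor of the second kind. Thus $T$ is a total dominating set, and
\[
|T|\le\lceil x/k\rceil+\bigl(km-(k-1-j)\bigr)+(x-km-j)=\lceil x/k\rceil+y.\qedhere
\]
\end{proof}

\subsubsection*{Bound (5,3)}

For $k=2$ this bound is derived in~\cite{BBGMS} from an identity of Gallai on $2$-covers. For $k\ge3$ a greedy procedure suffices.

\begin{prp}
If $\delta\ge1$, then $\go\le k\gw$.
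\end{prp}
\begin{proof}
Let $f$ be a minimum function for $\gw$. We build a function $g$, starting from $g=0$. For each $v$ with $f(v)\ge2$, add $k$ to $v$ and $k$ to one of its neighbors. This costs $2k\le kf(v)$.

Next let $U=f^{-1}(1)$, and repeat the following while $U\ne\emptyset$. Choose $u\in V$ maximizing $j=|N(u)\cap U|$. Add $k$ to $u$, add $k-\lceil k/j\rceil$ to each vertex of $N(u)\cap U$, and delete these $j$ vertices from $U$. The round costs at most $k+j(k-k/j)=kj$. Hence $g(V)\le kf(V)$.

A vertex has a neighbor that received $k$ if it has positive $f$-weight, or if it has a neighbor of $f$-weight at least $2$. Any other vertex $w$ has at least $k$ neighbors in $f^{-1}(1)$. List them in order of deletion, breaking ties arbitrarily. At the start of the round that deleted the first, $w$ had at least $k$ neighbors in $U$. So $j\ge k$, and that vertex received $k-1$. At the start of the round that deleted the second, $w$ had at least $k-1\ge2$ neighbors in $U$. So $j\ge2$, and that vertex received at least $\lfloor k/2\rfloor\ge1$. Therefore $g(N(w))\ge k$.
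\end{proof}

\subsubsection*{Bounds (1,4), (5,4) and (2,5)}

\begin{prp}\label{p:delete}
We have $\gamma\le\gc-k+1$. If $\delta\ge1$, then $\go\le2\gc$ and $\gt\le\go-k+1$.
\end{prp}
\begin{proof}
For the first and last bounds, delete any $k-1$ units from a minimum function and take the support. For the middle one, add for each unit a new unit at a neighbor of its location. The new weight of $N(v)$ is at least the old weight of $N[v]$.
\end{proof}

\subsubsection*{Bound (2,4)}

\begin{prp}
If $\delta\ge1$ and $x=\gc$, then $\gt\le\max\{2,y\}$.
\end{prp}
\begin{proof}
If $x=k$, then $\gamma=1$ by Proposition~\ref{p:delete}, so $\gt=2$. Let $x>k$. Deleting $k-3$ units from a minimum function leaves a function $f$ of weight $y+2\ge4$ with $f(N[v])\ge3$ for all $v$. Let $S$ be its support and $s=|S|$.

If $S$ is a single vertex or a pair of adjacent vertices, then $\gt=2\le y$. If $S$ is a pair of nonadjacent vertices, then $y+2\ge6$ and $\gt\le2\gamma\le4\le y$. So let $s\ge3$.

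Consider the integer functions $h$ of weight $2$ with $0\le h\le f$. Their number is $\binom s2+|\{v:f(v)\ge2\}|$. This exceeds $s$, because for $s=3$ some vertex has weight at least $2$. Call $h$ \emph{bad for} $v\in S$ if $g=f-h$ satisfies $g(v)=1$ and $g(N(v))=0$. Since $f(N[v])\ge3$, both units of a bad $h$ lie in $N[v]$, and so $h$ is determined by $f$ and $v$. Hence some $h$ is bad for no vertex.

For this $h$, let $T$ be the support of $g=f-h$ together with one neighbor of each vertex $v$ with $g(v)\ge2$. Then $|T|\le g(V)=y$. Every vertex $v$ has $g(N[v])\ge1$. If $g(N(v))=0$, then $v\in S$ and $g(v)\ge2$, so we added a neighbor of $v$. Thus $T$ is a total dominating set.
\end{proof}

\subsubsection*{Bounds (7,6), (8,6) and (8,7)}

The first bound below is due to Cabrera Mart\'inez~\cite{CM1}. His counting argument gives all three.

\begin{prp}\label{p:fill}
If $x=\gk$, then $\gx\le x+(k-1)y=ky+k-1$ when $\delta\ge k-1$, and $\gtx\le x+ky$ when $\delta\ge k$. If $x=\gx$ and $\delta\ge k$, then $\gtx\le x+y$.
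\end{prp}
\begin{proof}
In the three cases let $(j,r)$ be $(k-1,k-1)$, $(k,k)$ and $(k,1)$, respectively, and let $D$ be a minimum set for the column parameter. Then $\delta\ge j$ and $|D|=x\ge k$. Vertices outside $D$ have at least $k$ neighbors in $D$, and vertices of $D$ have at least $j-r$. It suffices to add at most $ry$ vertices to $D$ so that each original vertex of $D$ has at least $j$ neighbors in the enlarged set.

If $|V\setminus D|\le r$, add all vertices. Otherwise add any set $Z$ of $r$ vertices outside $D$. Now $v\in D$ lacks at most $r-|N(v)\cap Z|$ neighbors, and these nonnegative numbers sum to at most $rx-rk$. Supplying the missing neighbors brings the number of added vertices to at most $r+r(x-k)=ry$.
\end{proof}

\subsubsection*{Bounds (5,7), (2,11) and (5,11)}

\begin{prp}\label{p:lambda}
We have $\lambda_k\le1+\theta_{k-1}$. If $x=\rx$ is finite, then $\gt\le2x/k$ and $\go\le(k+2)x/k$.
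\end{prp}
\begin{proof}
Let $D$ be a $k$-tuple dominating set and $T$ a total dominating set of $G[D]$. Then $\mathbf 1_D+\mathbf 1_T$ is feasible for $\go$. As $G[D]$ has minimum degree at least $k-1$, we can take $|T|\le\theta_{k-1}|D|$. This proves the first claim.

If $D$ is the union of $k$ disjoint dominating sets, let $T$ be the union of the two smallest. Then $|T|\le2|D|/k$, and $T$ is a total dominating set of both $G$ and $G[D]$. This proves the other two claims.
\end{proof}

\subsubsection*{Bounds (13,9) and (1,13)}

\begin{prp}
We have $\gR\le\frac{2k-1}k\rw$. If $\Delta\ge k-1$, then $\gamma\le\gR-k+1$.
\end{prp}
\begin{proof}
The first argument is the usual one for $k=2$ (see~\cite{FF}). In a labeling of weight $x=\rw$, some color is used at most $x/k$ times. Give weight $k$ to the vertices carrying this color and weight $1$ to the other vertices with nonempty labels. The total is at most $x+(k-1)x/k$. For the second bound, take the support of the function provided by Lemma~\ref{l:zero}.
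\end{proof}

\section{Examples of sharpness and non-existence}\label{s:sharp}

\subsection{Main families of graphs used in the proofs}

Let $m\ge k$, and write $mG$ for the disjoint union of $m$ copies of $G$. Put
\[
\F A=mK_{2k,2k},\quad \F B=mK_2,\quad \F C=mK_k,\quad \F D=mK_{k,2k},\quad \F E=K_{k,2k}\cup mK_1 .
\]
The other five families are as follows.
\begin{itemize}
\item $\F F$ has an independent set $Y$ of size $k-1$ and vertices $v_1,\dots,v_m$. For each $i$ it has $k$ further vertices, each with neighborhood $Y\cup\{v_i\}$.
\item $\F J$ is the join of $K_{k-1}$ and $mK_2$.
\item $\F S$ is obtained from $K_{1,m+1}$ by subdividing $m$ of its edges once.
\item $\F H$ has an independent set $W$ of size $m+k-1$. For each $k$-subset of $W$ it has $k|W|$ further vertices, each having that subset as its neighborhood.
\item $\F M$ is obtained from $\F H$ by making $W$ a clique.
\end{itemize}

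\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}\hline
$\F A$ & $\gamma=\gt=2m$; the other eleven parameters equal $2km$\\ \hline
$\F B$ & $\gamma=m$, \ $\gc=km$, \ $\go=2km$, \ $\gt=\gw=\gk=\rw=\rk=\gR=2m$\\ \hline
$\F C$ & $\gx=\rx=km$, \ $\gt=2m$, \ $\go\ge(k+2)m$\\ \hline
$\F D$ & $\rk\le km$, \ $\gR\ge(2k-1)m$\\ \hline
$\F E$ & $\rk\le m+k$, \ $\gc\ge km+2k-1$\\ \hline
$\F F$ & $\rk\le m+k-1$, \ $\gamma\ge m+1$, \ $\gx\ge km+k-1$, \ $\gtx\ge(k+1)m+k-1$\\ \hline
$\F J$ & $\rx\le m+k-1$, \ $\gtx\ge2m+k-1$\\ \hline
$\F S$ & $\gR\le m+k$, \ $\gamma\ge m+1$, \ $\gc\ge k(m+1)$\\ \hline
$\F H$ & $\gk\le m+k-1$, \ $\gt\ge m+\lceil(m+k-1)/k\rceil$, \ $\gR\ge km+k-1$\\ \hline
$\F M$ & $\gtx\le m+k-1$, \ $\gR\ge\rw\ge km$, \ $\gt\ge\gamma\ge m$\\ \hline
\end{tabular}
\caption{Values of the parameters on the main families.}\label{t:fam}
\end{table}

\begin{claim}
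The estimates in Table~\ref{t:fam} hold.
\end{claim}
\begin{proof}
All parameters are additive over components. The row of $\F B$ is immediate.

\emph{Family $\F A$.} In $K_{2k,2k}$ we have $\gamma=\gt=2$, and using each color once on each side gives $\rtx\le2k$. A function feasible for $\gw$ is either positive on a whole side, or has a zero vertex on each side. In both cases its weight is at least $2k$. By Proposition~\ref{p:basic}, the parameters 3--13 lie between $\gw$ and $\rtx$.

\emph{Family $\F C$.} Only the last estimate needs proof. A function on $K_k$ that is feasible for $\go$ satisfies $f(v)\le f(V)-k$ for all $v$. Weight at most $k+1$ would force $f\le1$. Then $f(V)\le k$, which forces $f=0$, a contradiction.

\emph{Families $\F D$ and $\F E$.} Distinct colors on the small side of $K_{k,2k}$ give $\rk\le k$. Suppose a function feasible for $\gR$ or $\gc$ has weight at most $2k-2$. The large side has a zero vertex, so the small side has weight at least $k$, and the large side has weight at most $k-2$. For $\gR$, the small side then has a vertex of weight $k$ and no zero vertex. For $\gc$, each of its vertices has weight at least $2$. Either way the total is at least $2k-1$, a contradiction. An isolated vertex adds $1$ to $\rk$ and $k$ to $\gc$.

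\emph{Family $\F F$.} Color $Y$ with $1,\dots,k-1$ and every $v_i$ with $k$ to bound $\rk$. The sets $N[v_i]$ are disjoint from each other and from $Y$. A dominating set of size $m$ would consist of one vertex from each $N[v_i]$. That vertex must be $v_i$, which leaves $Y$ undominated.

A $k$-tuple dominating set containing $Y$ has at least $km+k-1$ vertices. Suppose it omits a vertex of $Y$. The neighbors of the $v_i$ have degree $k$, so the set contains all other vertices of the graph. It then has $(k+1)m+k-2\ge km+k-1$ vertices. Finally, every vertex is adjacent to a vertex of degree $k$, so a total $k$-tuple dominating set contains all vertices.

\emph{Family $\F J$.} Color $K_{k-1}$ with $1,\dots,k-1$ and one end of each $K_2$ with $k$. Again every vertex is adjacent to a vertex of degree $k$.

\emph{Family $\F S$.} Put weight $k$ on the center and $1$ on the $m$ vertices at distance two from it. The $m+1$ leaves have disjoint closed neighborhoods.

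\emph{Families $\F H$ and $\F M$.} The set $W$ gives the upper estimates. A subset of $W$ that meets every $k$-subset of $W$ has at least $m$ elements. So a total dominating set of $\F H$ has at least $m$ vertices in $W$. It also needs at least $\lceil|W|/k\rceil$ vertices outside $W$ to dominate $W$.

For $\gR$ and $\rw$ we may assume that the weight is less than $k|W|$. Then every $k$-subset of $W$ is the neighborhood of a vertex with value $0$ or $\emptyset$. In $\F M$ this makes each color appear at least $m$ times on $W$, so $k\gamma\ge\gR\ge\rw\ge km$. In $\F H$ it makes at least $m$ vertices of $W$ have weight $k$. In addition, either some vertex outside $W$ has weight $k$, or $W$ has no zero vertex. Both cases give weight at least $km+k-1$.
\end{proof}

\subsection{Sharpness of the bounds}

Let $\varphi$ be a finite entry other than $(5,7)$, and let $G$ belong to the family named for it in Table~\ref{t:map}. Table~\ref{t:fam} and Proposition~\ref{p:basic} give an integer $x$, tending to infinity with $m$, such that $\rho'(G)\le x$ and $\rho(G)\ge\varphi(x)$. Here $y=m$ for $\F F,\F J,\F H,\F M$, and $y=m+1$ for $\F E,\F S$. The families used for starred entries have $\Delta\ge k-1$. Since $\varphi$ is strictly increasing for $x>k$, the upper bound forces $\rho'(G)=x$ and $\rho(G)=\varphi(x)$. This proves Theorem~\ref{t:mainthm}(i).

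We turn to entry $(5,7)$. The upper estimates in Theorem~\ref{t:mainthm}(iii) follow from Proposition~\ref{p:lambda} and Theorem~\ref{t:theta}. The family $\F C$ has ratio at least $(k+2)/k$, which settles $k=3,4$. The next two claims supply the other lower estimates. Disjoint unions make $\gx$ arbitrarily large without changing a ratio.

\begin{claim}
There are graphs with $\go/\gx\ge10/7$ for $k=5$, and with $\go/\gx\ge15/11$ for $k=6$.
\end{claim}
\begin{proof}
Let $d=k-1$. Take the incidence graph of a symmetric $2$-$(v,d,2)$ design: the complement of the Fano plane for $(v,d)=(7,4)$, and the Paley biplane for $(v,d)=(11,5)$. In such a design any two points lie in exactly two blocks, and any two blocks share exactly two points. The graph is $d$-regular, so $\gx=2v$.

By duality, it suffices to prove the following. A nonnegative integer weighting $f$ of the points with $f(B)\ge d+1$ for every block $B$ has total weight at least $10$ for $d=4$, and at least $15$ for $d=5$. If not, increase weights until the total $w$ is $9$ or $14$, respectively. Put $e(B)=f(B)-d-1\ge0$ and $e_p=\sum_{B\ni p}e(B)$. Double counting gives
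\[
\sum_Be(B)=dw-v(d+1),\qquad e_p=(d-2)f(p)+2w-d(d+1).
\]

For $d=4$ the first sum is $1$, so $e_p=1$ for some point $p$. But $e_p=2f(p)-2$ is even.

For $d=5$ the first sum is $4$ and $e_p=3f(p)-2$, so $e_p\in\{1,4\}$ for all $p$. As $\sum_pe_p=20$, exactly three points have $e_p=4$. Every block with $e(B)>0$ contains all three, so there is only one such block. A point outside it has $e_p=0$, a contradiction.
\end{proof}

For $k=6$ the ratio is in fact exactly $15/11$. Indeed, $d$-regularity and Proposition~\ref{p:lambda} reduce this to finding four points that meet all blocks of the Paley biplane, and dually. Any four points of one block $B$ will do, since every other block shares two points with $B$.

The random set system in the next proof is of the kind used by Alon~\cite{Al}. The added vertices $z_S$ make it unprofitable to use weight zero on $D$, while being of little use as dominators.

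\begin{claim}
We have $\lambda_k\ge1+(1-o(1))\frac{\ln k}k$.
\end{claim}
\begin{proof}
Fix an integer $q\ge4$ and $0<\epsilon<1$. Let $d=k-1$ be so large that $s=\lfloor(1-\epsilon)(q-2)\ln d\rfloor\le d$. Choose independent uniformly random $d$-subsets $e_1,\dots,e_d$ of a set $W$ of size $qd$. A fixed $s$-subset of $W$ misses $e_i$ with probability
\[
\prod_{j=0}^{s-1}\Bigl(1-\frac d{qd-j}\Bigr)\ge\Bigl(1-\frac1{q-1}\Bigr)^s\ge \exp\Bigl(-\frac s{q-2}\Bigr)\ge d^{\epsilon-1}.
\]
The expected number of $s$-sets meeting all the $e_i$ is thus at most $(qd)^s\exp(-d^\epsilon)=o(1)$. Fix a choice for which there is no such set.

Make $W$ a clique, and add vertices $u_1,\dots,u_d$ with $u_i$ joined to $e_i$. Put $D=W\cup\{u_1,\dots,u_d\}$. For every $k$-subset $S$ of $D$ containing at most one $u_i$, add a vertex $z_S$ with neighborhood $S$. The set $D$ is $k$-tuple dominating, so $\gx\le(q+1)d$. Let $f$ be feasible for $\go$. We show that $f(V)\ge(q+1)d+s$.

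Suppose $f(v)=0$ for some $v\in D$. The vertices $z_S$ with $v\in S$ force any $d$ vertices of $W\setminus\{v\}$ to have total weight at least $d+1$. So at most $d-1$ vertices of $W\setminus\{v\}$ have weight below $2$. Hence $f(V)\ge2(qd-d)\ge(q+2)d\ge(q+1)d+s$.

Otherwise $g=f-\mathbf 1_D$ is nonnegative. As $u_i$ has only $k-1$ neighbors in $D$, we have $g(N(u_i))\ge1$ for all $i$. Take the vertices of $W$ on which $g$ is positive. For each $z_S$ with $g(z_S)>0$ that is adjacent to some $u_i$, take also one vertex of $e_i$; this $i$ is unique. The resulting set has at most $g(V)$ elements and meets every $e_i$. Hence $g(V)>s$.

It follows that $\lambda_k\ge1+s/((q+1)d)$ for large $k$. Therefore
\[
\liminf_{k\to\infty}\,(\lambda_k-1)\frac k{\ln k}\ge(1-\epsilon)\frac{q-2}{q+1}.
\]
Let $\epsilon\to0$ and $q\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{t:mainthm}(iii).

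\subsection{Proofs of unboundedness}

To \emph{attach a piece} to a vertex set $X$, add a new copy of $K_{k,k}$ and join all its vertices to all of $X$. A piece is \emph{fully colored} if each of its sides carries all $k$ colors. In that case every vertex of the piece and of $X$ has all colors in its open neighborhood. On the other hand, the definitions give:
\begin{quote}
$(*)$ If $m$ pieces are attached to $X$, and a labeling feasible for $\rk$, $\rx$ or $\rtx$ omits some color on $X$, then each piece contains a nonempty label. So the weight is at least $m$.
\end{quote}

\begin{prp}
The entries $\infty$ in Table~\ref{t:main} are correct.
\end{prp}
\begin{proof}
\emph{Family $U_1$.} Attach $m$ pieces to a single vertex. Fully coloring them shows that $\rtx$ is finite, and hence so are all the parameters. We have $\gamma=1$, so parameters 1--5, 9 and 13 are at most $2k$. A $k$-dominating set meets every piece, so the other six parameters are at least $m$.

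\emph{Family $U_2$.} Attach $m$ pieces to each $k$-subset of $K_{k+1}$. Again all parameters are finite. The clique shows that $\gk\le\gx\le\gtx\le k+1$. If each of its $k+1$ vertices has at most one color, then some $k$-subset omits a color. By $(*)$, we get $\rtx\ge\rx\ge\rk\ge m$.

For the last two families, start with disjoint sets $X$ and $Y$ of sizes $k$ and $k-1$. Fix distinct $a,a'\in X$, and attach $m$ pieces to $X$.

\emph{Family $U_3$.} Make $Y$ a clique and fix distinct $b,b'\in Y$; this is where $k\ge3$ is needed. Join $a$ to $Y\setminus\{b'\}$, and join $a'$ to $b'$. Distinct colors on $X$ and arbitrary colors on $Y$ give $\rk\le2k-1$. To see that $\rx$ is finite, color $Y$ with $1,\dots,k-1$, give $a$ and $a'$ the color $k$, and fully color the pieces. Now $N[b]=Y\cup\{a\}$ and $N[b']=Y\cup\{a'\}$ both have size $k$. Hence $a$ and $a'$ have the same color in every labeling feasible for $\rx$. Then $X$ omits a color, and $(*)$ gives $\rx\ge m$.

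\emph{Family $U_4$.} Instead, attach one piece to $Y$, and add vertices $b,b'$ with $N(b)=Y\cup\{a\}$ and $N(b')=Y\cup\{a'\}$. The same coloring shows that $\rtx$ is finite, and the same argument gives $\rtx\ge m$. Now use distinct colors on $X$, the colors $1,\dots,k-1$ on $Y$, and the color $k$ on $b,b'$. Fully color the piece attached to $Y$ and one piece attached to $X$. This gives $\rk\le\rx\le6k+1$.
\end{proof}

The proof of Theorem~\ref{t:mainthm} is complete.

\section{Algorithmic and complexity issues}\label{s:alg}

In this section $k\ge2$ and $\epsilon>0$ are fixed. An approximation algorithm runs in polynomial time and returns a feasible function whenever the parameter is finite. A graph is \emph{split} if its vertex set is the union of a clique $C$ and a disjoint independent set $I$.

\subsection{Lower bounds}

We use the following result from~\cite[Section~6.1]{BBGMS}, which rests on~\cite{CC,DS}. Unless ${\sf P}={\sf NP}$, neither $\gamma$ nor $\gt$ can be approximated within $(1-\epsilon)\ln n$ on split graphs without isolated vertices.

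\begin{thm}\label{t:hard}
Unless ${\sf P}={\sf NP}$, there is no approximation algorithm on split graphs with ratio
\begin{enumerate}
\item[(a)] $(\frac1k-\epsilon)\ln n$ for $\gw$, $\gc$ or $\go$;
\item[(b)] $(1-\epsilon)\ln n$ for $\rw$ or $\gR$;
\item[(c)] $n^{1-\epsilon}$ for $\rk$ or $\rx$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) We argue as in~\cite{BBGMS}. The support of a feasible function is a dominating set, and for $\go$ it is a total dominating set. Since $\gw\le\gc\le k\gamma$ and $\go\le k\gt$, such an algorithm would approximate $\gamma$ or $\gt$ within $(1-k\epsilon)\ln n$.

(b) Let $G$ be a split graph with $I\ne\emptyset$ and no isolated vertices. Form $G'$ by replacing each vertex of $I$ by $k$ independent copies. Some minimum dominating set of $G$ lies in $C$, and it also dominates $G'$. Hence $\rw(G')\le\gR(G')\le k\gamma(G)$.

A function feasible for $\gR$ converts into one of the same weight for $\rw$. So let $f$ be feasible for $\rw$ on $G'$. Let $D_i$ consist of the vertices of $C$ carrying color $i$, together with one neighbor of each $u\in I$ all of whose copies have nonempty labels. Each $D_i\subseteq C$ dominates $I$, and therefore dominates $G$. Moreover, $\sum_i|D_i|$ is at most the weight of $f$. The smallest $D_i$ thus approximates $\gamma(G)$ within $(1-\epsilon)\ln(kn)$, which is at most $(1-\epsilon/2)\ln n$ for large $n$.

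(c) We reduce from the {\sf NP}-complete problem of deciding whether a hypergraph is $2$-colorable~\cite{GJ}, adapting the reduction used in~\cite{BBGMS} for $\rtx$. Assume $\epsilon<1$. Let $(W,\mathcal E)$ be a hypergraph with $\mathcal E\ne\emptyset$, no empty edge and no isolated vertex. Form a clique $C=W\cup Y$, where $Y$ consists of $k-2$ new vertices. Put $s=|C|+|\mathcal E|$ and $r=\lceil2/\epsilon\rceil$. For each $e\in\mathcal E$, add to $I$ a set of $s^r$ vertices with neighborhood $e\cup Y$. Then $n\le s^{r+1}$.

Give $Y$ the colors $3,\dots,k$. Coloring $W$ with $1$ and $I$ with $2$ shows that $\rx$ is finite. If the hypergraph is $2$-colorable, then using a proper $2$-coloring on $W$ and leaving $I$ unlabeled gives $\rk\le\rx\le|C|$.

Conversely, suppose a labeling feasible for $\rk$ has weight less than $s^r$. Then every set $e\cup Y$ carries all colors. At least two colors are absent from $Y$, and every edge contains both. So the hypergraph is $2$-colorable. Since $n^{1-\epsilon}|C|\le s^{(r+1)(1-\epsilon)+1}<s^r$, an approximation algorithm would distinguish the two cases.
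\end{proof}

\subsection{Upper bounds}

The ratio $n$ is trivial for $\rk$, and for $\rx$ when $k=2$. The next theorem matches parts (a) and (b) of Theorem~\ref{t:hard}. For $\gc$ and $\go$, the leading term in (a) is also given by the rounding scheme of Chen, Harris and Srinivasan~\cite{CHS} for covering integer programs. We give a greedy algorithm that handles $\gw$ as well. Part (b) is a routine application of set cover; for Roman domination see~\cite{LRZD}.

\begin{thm}
There are approximation algorithms with ratio
\begin{enumerate}
\item[(a)] $\frac{1+\epsilon}k\ln(\Delta+1)+O_{k,\epsilon}(1)$ for $\gw$, $\gc$ and $\go$;
\item[(b)] $1+\ln(\Delta+k)$ for $\rw$ and $\gR$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Let $a=k,1,0$ for the three parameters, respectively. The \emph{deficiency} of $v$ is $d(v)=\max\{0,k-f(N(v))-af(v)\}$, and $f$ is feasible exactly when all deficiencies vanish. Fix an integer $M\ge2$ with $\beta=k(1-1/M)\ge k/(1+\epsilon)$, and put
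\[
\Phi=\sum_{v:\,d(v)>0}M^{d(v)}.
\]
Starting from $f=0$, repeatedly add the unit that decreases $\Phi$ the most, until $\Phi=0$. Every step decreases $\Phi$ by at least $1$.

Let $f^*$ be an optimal function, with weight $x$ and support $S$. Since $S$ is dominating, initially $\Phi=nM^k\le(\Delta+1)xM^k$. Adding a unit at $u$ increases no term of $\Phi$, and it removes at least a fraction $1-1/M$ of the term of each neighbor of $u$. Every vertex outside $S$ sees at least $k$ units of $f^*$, and the terms of the vertices in $S$ total at most $xM^k$. Averaging over the units of $f^*$ shows that the greedy step decreases $\Phi$ by at least $\frac\beta x(\Phi-xM^k)$.

Thus, while $\Phi-xM^k$ is positive, each step multiplies it by at most $\exp(-\beta/x)$. After $\lceil\frac x\beta\ln(\Delta+1)\rceil$ steps we have $\Phi\le2xM^k$, and at most $2xM^k$ steps remain. The ratio is at most $\frac1\beta\ln(\Delta+1)+2M^k+1$.

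(b) The greedy algorithm for weighted set cover with sets of size at most $s$ has ratio $1+\ln s$~\cite{Ch}. For $\gR$, cover $V$ using the sets $\{v\}$ of cost $1$ and $N[v]$ of cost $k$. For $\rw$, cover $V\times[k]$ using the unit-cost sets $(\{u\}\times[k])\cup(N(u)\times\{i\})$, where choosing such a set means giving $u$ the color $i$. All these sets have size at most $\Delta+k$.
\end{proof}

In particular, for $k=2$ the factor $\frac12$ in the lower bounds of~\cite{BBGMS} is best possible for $\gw$, $\gc$ and $\go$, while it rises to $1$ for $\rw$ and $\gR$.

\bigskip
Two questions remain.
\begin{itemize}
\item Is $\lambda_k=1+\theta_{k-1}$ for every $k$? We have proved this for $3\le k\le5$, and we have shown that $\lambda_k-1$ and $\theta_{k-1}$ are asymptotically equal. The case $k=6$ would follow from the conjecture of Thomass\'e and Yeo.
\item How does Table~\ref{t:main} change for connected graphs? The entries witnessed by $\F F,\F J,\F S,\F H,\F M$ stay the same, but the families $\F A$--$\F E$ are disconnected.
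\end{itemize}

\end{document}
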